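\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf Stable Blow-up and Nonexistence of Random Attractors for
Stochastic Wave Equations with Supercritical Exponents on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\gamma>5$, a defocusing nonlinearity $f(x,u)=a(x,u)|u|^{\gamma-1}u$, with $a$ smooth and $1\le a\le C$, is constructed for which the scalar wave equation on $\R^3$ blows up from an open set of initial data. No symmetry of the data is required. The blow-up persists under damping and additive noise. A single Wiener process produces it with positive probability, in an arbitrarily short time, from every initial datum in $H^3(\R^3)\times H^2(\R^3)$. It follows that the damped stochastic wave equation has neither a random attractor nor an invariant measure in this space.
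\end{abstract}

{\bf Key words.} Random attractor, stable blow-up, supercritical exponent, wave equation.

{\bf MSC 2020.} 35B44; Secondary: 35L71, 37L55, 60H15.

\section{Introduction}

The subject of this paper is the stochastic wave equation on $\R^3$
\begin{equation}\label{eq}
u_{tt}+\alpha u_t-\Delta u+\lambda u+f(x,u)=g(x)+h(x)\frac{dw}{dt},\qquad t>0,
\end{equation}
with the initial conditions
\begin{equation}\label{ic}
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\end{equation}
Here $u$ is real-valued, $\alpha,\lambda\ge0$, the functions $g$ and $h$ are given, and $w$ is a real Wiener process. With $F(x,u)=\int_0^uf(x,s)ds$, the nonlinearity satisfies
\begin{equation}\label{cond}
|f|\le c_1|u|^\gamma,\qquad uf\ge c_2F,\qquad F\ge c_3|u|^{\gamma+1},\qquad |f_u|\le c_4|u|^{\gamma-1}
\end{equation}
for some positive constants $c_i$.

For $\alpha,\lambda>0$ and $\gamma\le3$, Wang \cite{wan1} proved under these conditions that \eqref{eq} generates a random dynamical system with a random attractor in the sense of \cite{cra}. Strichartz estimates allow faster growth. Attractors have been obtained for deterministic equations with $\gamma<5$ in \cite{fei} and with $\gamma=5$ in \cite{kal,mei}, and for random equations with $\gamma<5$ in \cite{che,wan2}. Conditions \eqref{cond} make the energy coercive and dissipative for every $\gamma$. It is therefore natural to ask whether solutions stay regular for $\gamma>5$ as well, at least with probability one. We show that they need not, for any $\gamma>5$.

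Singularities of defocusing equations have been found in several settings. Tao \cite{tao1} constructed, for each $\gamma>5$, a defocusing {\it system} of forty wave equations on $\R^3$ with a solution that blows up. For pure powers, blow-up was proved for the Schr\"odinger equation in \cite{mer}, for the complex wave equation in dimensions $d\ge4$ in \cite{sha1}, and for the real wave equation in dimensions $d\ge6$ in \cite{cad}; see also \cite{sha2} for the real equation. The existence of singular solutions does not decide the stochastic problem, since they may form a null set. What is needed is {\it stable} blow-up. This was recently obtained in \cite{ope} for a Schr\"odinger equation with a large power on the twelve-dimensional torus. We know of no earlier example for a defocusing wave equation in three dimensions.

Our main result is Theorem \ref{main}. For every $\gamma>5$ it provides a nonlinearity $f=a(x,u)|u|^{\gamma-1}u$ satisfying \eqref{cond}, with the following properties for all $\alpha,\lambda\ge0$, $g\in H^2$ and $h\in H^3$.

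(i) There is a nonempty open set of data in $H^3\times H^2$ whose solutions blow up. This includes the conservative equation $u_{tt}-\Delta u+f(x,u)=0$.

(ii) If $h(0)\ne0$, then every solution blows up before any given time with positive probability.

(iii) If $h(0)\neq0$, then the $H^3\times H^2$ norm of every solution tends to infinity almost surely, in finite or infinite time. There is no invariant measure and no random attractor in this space.

The dependence of $f$ on $x$, which is allowed in \cite{wan1}, is essential to our proof, and we make no claim about the pure power or about $\gamma=5$. The results concern strong solutions. They do not address weak continuations past the singularity; attractors of weak solutions with arbitrary exponents are considered in \cite{liy}.

The mechanism is as follows. In a thin annulus at each scale $L^{-n}$, the potential $F(x,\cdot)$ has a steep step. While $u$ is beyond the step, energy is stored there and the step exerts no force. A slowly varying, spatially constant wave then brings $u$ back across the step. The released energy travels inward as a short pulse followed by a long wave. The pulse carries $u$ beyond the step of the next scale, and the long wave becomes the spatially constant wave of that scale. The pulse is very sensitive to perturbations, but by Huygens' principle it has no influence on the next release. Stability is therefore decided by the long wave alone. It reduces to two explicit multipliers, which we arrange to be close to $0$ and $5/6$.

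Three ideas are taken from \cite{tao1}: discrete self-similarity, the use of Huygens' principle, and prescribing a solution first and reading off the nonlinearity from it. An engineered transfer of energy from one scale to the next also underlies \cite{tao2}. The passage from an open set of singular data to (ii) by a control argument goes back to de Bouard and Debussche \cite{deb}, who treated the focusing Schr\"odinger equation with nondegenerate noise.

Section 2 collects some standard facts. Section 3 constructs the nonlinearity and a solution which reproduces its initial state at a smaller scale. Section 4 contains estimates on the linearized equation that are uniform in the width of the step. The main theorem is proved in Section 5.

We write $r=|x|$, $\Box=\partial_t^2-\Delta$, $u[t]=(u(t),u_t(t))$, $B_\rho=\{r<\rho\}$, and
$$X=H^3(\R^3)\times H^2(\R^3),\qquad Y=H^3(B_3)\times H^2(B_3).$$
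The letters $c$ and $C$ denote positive constants whose dependence is specified in each section.

\section{Preliminaries}

Let $\Omega=\{\omega\in C(\R,\R):\omega(0)=0\}$ carry the Wiener measure $P$, and identify $w(t)$ with $\omega(t)$. We always assume $g\in H^2(\R^3)$ and $h\in H^3(\R^3)$. For the nonlinearities below, $u\mapsto f(\cdot,u)$ is Lipschitz from bounded subsets of $H^3$ into $H^2$. The change of variable $v=u_t-h\omega(t)$ and the contraction principle then give, for every $\omega$ and every $(u_0,u_1)\in X$, a unique maximal solution $u[\cdot]\in C([0,T),X)$ of \eqref{eq}--\eqref{ic}. It is non-anticipating and depends continuously on the data and the path. When restarted at time $s$, it is the solution for the path $\omega(s+\cdot)-\omega(s)$. If $T<\infty$, then $\|u[t]\|_X\to\infty$ as $t\to T$, and we say that $u$ blows up.

Let $E$ be the forward fundamental solution of $\Box$. Huygens' principle states that $E$ is supported on $\{t=r\}$. For $k\in C^\infty(\R)$,
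$$[k](t,x)=\frac1{2r}\int_{t-r}^{t+r}k(s)ds$$
is a smooth free wave, that is, a solution of $\Box u=0$. For radial $u$ we put
$$P_\pm u=(\partial_t\pm\partial_r)(ru)=r(u_t\pm u_r)\pm u,$$
so that $P_\pm[k]=\pm k(t\pm r)$. The lines $t+r=\mbox{const}$ and $t-r=\mbox{const}$ are called incoming and outgoing characteristics.

\begin{lem}\label{rad}
Let $S\ge0$ be smooth, radial and supported in $\{r_1\le r\le r_2,\ t+r\ge s_1\}$, where $r_1>0$. Put $W=E*S$ and $k_S(s)=\int_0^\infty rS(s-r,r)dr$. Then:

(i) $W=[k_S]$ for $r\le r_1$, and $0\le W\le[k_S]$ everywhere.

(ii) If $t-r<s_1$, then $P_+W$ and $P_-W$ are the integrals of $rS\,dt$ over the past incoming and outgoing characteristics through $(t,r)$, respectively. In particular $W_t\ge0$ there.
\end{lem}

\begin{proof}
By d'Alembert's formula, $2rW(t,r)$ is the integral of $r'S(t',r')$ over the set
$$\{t-r\le t'+r'\le t+r,\ \ t'-r'\le t-r\}.$$
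Dropping the last constraint gives $2r[k_S]$, and that constraint is automatic on $\supp S$ if $r\le r_1$. If $t-r<s_1$, the first constraint is automatic, and (ii) follows by differentiation.
\end{proof}

In the next lemma, norms at time $t$ are taken on $B_{1-t}$.

\begin{lem}\label{pert}
Let $G(x,u)$ be smooth, and let $\bar u$ be a smooth solution of $\Box\bar u+G(x,\bar u)=0$ on $\{t_0\le t\le t_1,\ r\le1-t\}$, where $t_1\le 0$. Let $u$ be an $H^3\times H^2$ solution on this set of
\begin{equation}\label{peq}
\Box u+G(x,u)+\eps|u|^{\gamma-1}u+\tilde\alpha u_t+\tilde\lambda u=\tilde g+\partial_t\xi,\qquad \xi(t_0)=0.
\end{equation}
Put $y=u[t_0]-\bar u[t_0]$ and
$$\mu=|\eps|+|\tilde\alpha|+|\tilde\lambda|+\|\tilde g\|_{H^2}+\sup_t\|\xi(t)\|_{H^3}.$$
Let $\phi$ solve $\Box\phi+G_u(x,\bar u)\phi=0$ with $\phi[t_0]=y$. If $\|y\|_{H^3\times H^2}+\mu$ is small enough, then
$$\sup_t\|(u-\bar u-\phi)[t]\|_{H^3\times H^2}\le C\big(\|y\|^2_{H^3\times H^2}+\mu\big).$$
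The smallness threshold and $C$ depend only on $G$, $\bar u$, $\gamma$ and the set.
\end{lem}

\begin{proof}
Let $z=u-\bar u$. Apply the energy inequality on the shrinking balls to $(z,z_t-\xi)$ and to its space derivatives of order at most two. As long as $\|z[t]\|\le1$, the $H^2$ norm of $G(x,\bar u+z)-G(x,\bar u)-G_u(x,\bar u)z$ is at most $C\|z\|_{H^3}^2$, and the perturbing terms contribute at most $C\mu$. Gronwall's lemma and continuity give $\|z[t]\|\le C(\|y\|+\mu)$. The same inequality applied to $z-\phi$ completes the proof.
\end{proof}

\section{The Nonlinearity}

Fix $\gamma>5$. Three parameters are chosen in the following order: a large absolute constant $N$, a large number $L$ depending on $N$ and $\gamma$, and a small $\vt>0$ depending on $L$. Put
$$\Lambda=L^{2/(\gamma-1)},\qquad \Gamma=\Lambda^2/4,\qquad \ell=N^2/L,\qquad U(t)=1-\ell t.$$
The condition $\gamma>5$ means precisely that
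\begin{equation}\label{super}
\Gamma/L\to0\quad\mbox{as }L\to\infty.
\end{equation}
In this section $C$ and $C_0$ are absolute constants. The constants in $O(\vt)$ may depend on $L$, and $\vt$ is taken so small that all such terms are less than $\ell$.

Choose smooth functions $\chi_0,\chi_1:\R\to[0,1]$ as follows: $\chi_0$ is supported in $(0,11)$ and equals $1$ on $[\frac12,10]$, while $\chi_1=0$ on $(-\infty,9]$ and $\chi_1=1$ on $[10,\infty)$. With $z=\Gamma L(s+N^{-2})$, define
\begin{equation}\label{eta}
\eta(s)=\Gamma\chi_0(z)+\chi_1(z)\big(1-\chi_1(20N^2s)\big)\big(1-N^2s+\Lambda^{-1}U(s)\big).
\end{equation}
The two terms are the pulse and the long wave. We have $\supp\eta\subset[-N^{-2},\frac12N^{-2}]$ and $0\le\eta\le\Gamma\chi_0(z)+3$. For $|s|\le2N^{-2}$, define $R(s)$ by
\begin{equation}\label{R}
R(0)=1,\qquad R'(s)=N\exp\big((3N^2-\tfrac52N)s\big)+N\Gamma^2\chi_0(z)^2.
\end{equation}
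Then, using \eqref{super} for the last inequality,
\begin{equation}\label{Rb}
R'\ge e^{-6}N>1,\qquad \frac{\eta^2}{R'}\le\frac CN,\qquad |R-1|\le\frac CN+\frac{11N\Gamma}{L}\le\frac1{20}.
\end{equation}
Define $\tau$ by $\tau(R(s))=s-R(s)$, so that $\tau'=1/R'-1\in(-1,0)$. Extend $\tau$ smoothly to $r\ge0$, constant near $0$ and for large $r$, with $|\tau'|<1$ and $-\frac32<\tau<-\frac12$. The surface $t=\tau(r)$ is spacelike. We write
$$\theta=t-\tau(r),\qquad \nu=1-\tau'^2,\qquad \sigma(r)=r^{-1}\eta(\tau(r)+r)(1+\tau'(r)).$$
By \eqref{Rb}, $\sigma^2\le\sigma^2/\nu\le C/N$.

Take $0\le\rho\in C_c^\infty((0,1))$ with integral $1$, and put $\rho_\vt=\vt^{-1}\rho(\cdot/\vt)$. Define
\begin{equation}\label{S}
S=\Lambda r^{-1}\eta(t+r)(1+\tau'(r))\rho_\vt(\theta),\qquad u^0=U(t)-E*S,\qquad A=-u^0_t.
\end{equation}
The support of $S$ is compact in $\{0.9<r<1.1,\ -1.1<t<-0.9\}$, and $t+r\ge-N^{-2}$ on it. Since $d\theta/dt=1+\tau'$ along incoming characteristics, $k_S=\Lambda\eta$. Lemma \ref{rad} gives
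\begin{equation}\label{u0}
u^0=[U-\Lambda\eta]\quad\mbox{for }r\le0.9,\qquad A\ge\ell\quad\mbox{for }r\ge\tfrac12,\ t\le0.
\end{equation}
Also $u^0=U$ for $\theta\le0$.

In the layer $0\le\theta\le\vt$, $\frac12\le r\le2$, use $\theta$ as the parameter on both characteristics in Lemma \ref{rad}(ii). This yields
\begin{equation}\label{A}
A=\ell+\Lambda\int_0^\theta\rho_\vt(\theta')H(r,\theta,\theta')d\theta',
\end{equation}
where
$$H=\frac1{2r}\Big(\eta(t+r)+\eta(t'+r')\frac{1+\tau'(r')}{1-\tau'(r')}\Big)$$
and $(t',r')$ is determined by $t'-r'=t-r$ and $t'-\tau(r')=\theta'$. The function $H$ is smooth and independent of $\vt$, and $H(r,0,0)=\sigma/\nu$. In the layer we therefore have
$$A\le\ell+\Lambda\sigma/\nu+O(\vt),\qquad S=(\Lambda\sigma+O(\vt))\rho_\vt(\theta),\qquad u^0=U(\tau(r))-\int_0^\theta A\,d\theta'.$$
Consequently,
\begin{equation}\label{layer}
SA\le C_0\Gamma N^{-1}\rho_\vt(\theta),\qquad |u^0-1|\le3\ell,\qquad \big|\partial_r\big(u^0(\tau(r)+\theta,r)\big)\big|\le2\ell.
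\end{equation}

By \eqref{u0}, the map $(t,x)\mapsto(x,u^0(t,x))$ is a diffeomorphism of $\{-3<t<0,\ \frac12<r<2\}$ onto its image. We define $q$ on the image by
\begin{equation}\label{q}
q(x,u^0(t,x))=S(t,x),
\end{equation}
and set $q=0$ elsewhere. Then $q\in C_c^\infty(\R^3\times\R)$ is nonnegative and radial in $x$, and
\begin{equation}\label{suppq}
\supp q\subset\{0.9<r<1.1,\ \ 0.9<u<U(-1.1)\},\qquad U(-1.1)<1.1.
\end{equation}
We first estimate the impulse received by a wave which crosses this set upward.

\begin{lem}\label{cross}
On an interval, let $r(t)=r_0\pm t\in[0.9,1.1]$ and $v\in C^1$. Suppose that $v'\ge b\ge4\ell$ whenever $v\in[\frac12,2]$. Then
$$\int q(r(t),v(t))dt\le\frac{2C_0\Gamma}{Nb}.$$
\end{lem}

\begin{proof}
The times at which $v\in[\frac12,2]$ form an interval. On it, for each fixed $\theta\in[0,\vt]$, the function $v(t)-u^0(\tau(r(t))+\theta,r(t))$ is strictly increasing, by \eqref{layer}. Where $q\neq0$, this function vanishes for exactly one $\theta=\theta(t)\in(0,\vt)$, and so $\theta(t)$ takes each value at most once. Differentiation gives $A|\theta'(t)|\ge b-2\ell\ge b/2$. Since $q=S$ at the corresponding point, \eqref{layer} yields
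$$q\le2C_0\Gamma(Nb)^{-1}\rho_\vt(\theta(t))|\theta'(t)|.$$
Integrating in $t$ completes the proof.
\end{proof}

Define the rescaling
$$(\mathcal Su)(t,x)=-\Lambda^{-1}u(t/L,x/L).$$
By \eqref{u0}, $\mathcal Su^0=[k]$ for $r\le0.9L$, where $k(s)=\eta(s/L)-\Lambda^{-1}U(s/L)$. We next let this wave meet the nonlinearity $q$. Put $s_0=-L/N^2$.

\begin{lem}\label{capture}
There is a smooth radial function $Z\ge0$, supported in $\{0.9\le r\le1.1,\ s_0\le t+r\le s_0+1\}$, such that $v^0=[k]-E*Z$ satisfies:

(i) $q(x,v^0)=Z$ for $t\le-\frac32$;

(ii) $-2/\Lambda\le v^0\le\Gamma+3$ for $r\le0.9$ and $-2L\le t\le0$;

(iii) $v^0=U(t)$ for $|t|\le3$ and $r\le3$.
\end{lem}

\begin{proof}
Write $z=\Gamma(s-s_0)$. By \eqref{eta}, $k<0$ for $s\le s_0$, and
\begin{equation}\label{k}
\begin{gathered}
\Gamma\chi_0(z)-2/\Lambda\le k\le\Gamma+3\quad\mbox{on }[-3L,6],\\
k=U\quad\mbox{on }[s_0+1,6],\qquad k\ge1.9\quad\mbox{on }[s_0+\tfrac1{2\Gamma},s_0+4].
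\end{gathered}
\end{equation}
Let $v$ be the smooth radial solution of $\Box v+q(x,v)=0$ with the Cauchy data of $[k]$ at $t=s_0-2$. It is global since $q\in C_c^\infty$, and $v=[k]$ for $t+r\le s_0$. From now on $z$ is evaluated at $s=t+r$. We claim that, within the strip $0\le z\le8$,
\begin{equation}\label{boot}
\int rq(x,v)dt\le
\begin{cases}\Gamma/100&\mbox{on each incoming characteristic},\\ 1/100&\mbox{on each outgoing characteristic}.\end{cases}
\end{equation}

Suppose this holds within $0\le z\le z_1$, where $z_1\le8$. At points of that strip with $0.9\le r\le1.1$, Lemma \ref{rad} gives
$$0\le[k]-v\le\tfrac1{20},\qquad P_+v\ge k(t+r)-\tfrac{\Gamma}{100},\qquad P_-v\ge-\tfrac1{100}.$$
Moreover $2r[k]=\int_0^z\chi_0+O(1/\Lambda)$, and $z-\frac12\le\int_0^z\chi_0\le z$. Hence $v\in[\frac12,2]$ forces $0.8\le z\le5.1$, and there $\chi_0(z)=1$. At such points
$$v_t-v_r=\frac{P_-v+v}r\ge0.4,\qquad v_t+v_r=\frac{P_+v-v}r\ge\frac\Gamma2.$$
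By Lemma \ref{cross}, the two integrals in \eqref{boot} are at most $C\Gamma/N$ and $C/N$. For large $N$ this improves both bounds by a factor of two. The claim follows by continuity in $z_1$.

Let $Z=q(x,v)$ for $z\le8$, and $Z=0$ otherwise. It is supported in $0.8\le z\le5.1$ and hence smooth, and $v^0=v$ for $z\le8$. Furthermore $0\le k_Z\le\Gamma/100$, and $k_Z$ is supported where $\chi_0(z)=1$. Since $v^0=[k-k_Z]$ for $r\le0.9$, statement (ii) follows from \eqref{k}. If $t-r\ge s_0+1$ and $t+r\le6$, then $E*Z=0$ and $v^0=[U]=U(t)$. This proves (iii).

For (i), it remains to show that $q(x,v^0)=0$ when $z>8$, $0.9\le r\le1.1$ and $t\le-\frac32$. If $t-r\ge s_0+1$, then $v^0=U(t)>U(-1.1)$. Otherwise, the interval $[t-r,t+r]$ either lies in $[s_0+\frac1{2\Gamma},s_0+4]$ or contains $[s_0+\frac1{2\Gamma},s_0+\frac8\Gamma]$. In both cases \eqref{k} gives $[k]\ge1.9$, so that $v^0\ge1.9-\frac1{20}$. Now (i) follows from \eqref{suppq}.
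\end{proof}

We place a copy of $q$ at every scale:
\begin{equation}\label{fstar}
q_n(x,u)=(-\Lambda L^2)^nq\big(L^nx,(-\Lambda)^{-n}u\big),\qquad f^*=\sum_{n\ge0}q_n.
\end{equation}
The supports are disjoint and the sum is locally finite, so $f^*$ is smooth. On $\supp q_n$, the functions $u$ and $q_n$ have the same sign, and $|u|$ is comparable to $\Lambda^n$. Since $\Lambda L^2=\Lambda^\gamma$, there is a constant $C_q$ such that
\begin{equation}\label{fb}
uf^*\ge0,\qquad |f^*|+|uf^*_u|+|x||\nabla_xf^*|\le C_q|u|^\gamma.
\end{equation}
Let
$$K=\{-2\le t\le-\tfrac3{2L},\ r\le1-t\},\qquad u^*(t,x)=u^0(t,x)+\Lambda(E*Z)(Lt,Lx).$$

\begin{lem}\label{ref}
The function $u^*$ solves $\Box u^*+f^*(x,u^*)=0$ on $K$. On $B_3$ we have $u^*[-2]=U[-2]$, and $(\mathcal Su^*)[t]=U[t]$ for $-\frac52\le t\le-\frac32$. On $K$, the potential $V=f^*_u(x,u^*)$ is supported in $\supp S\cup L^{-1}\supp Z$.
\end{lem}

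\begin{proof}
For $r\ge0.9$ and $t\le0$, finite speed of propagation gives $u^*=u^0$. Hence $q_0(x,u^*)=S$. Next, $\mathcal Su^*=v^0$ for $r\le0.9L$, so Lemma \ref{capture}(i) gives $q_1(x,u^*)=-\Lambda L^2Z(Lt,Lx)$. If $q_n(x,u^*)\ne0$ for some $n\ge2$, then $Lr\le0.9$, and $v^0(Lt,Lx)$ is either at most $-0.9\Lambda$ or at least $0.9\Lambda^2$. Both are excluded by Lemma \ref{capture}(ii), because $\Gamma=\Lambda^2/4$. This proves the equation.

Both sources vanish for $t\le-\frac32$, which gives the initial data. The rescaled data are given by Lemma \ref{capture}(iii). Finally, since $q\ge0$, the derivative $q_u$ vanishes wherever $q$ does. This gives the support of $V$.
\end{proof}

\section{Uniform Estimates}

In this section we prove that the linearized passage from one scale to the next is a contraction, modulo time translation. The constants $c$ depend only on $N$; they are independent of $L$ and $\vt$.

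For $y\in Y$, let $\phi$ solve
$$\Box\phi+V\phi=0\quad\mbox{on }K,\qquad \phi[-2]=\ell y.$$
For $-\frac52\le t\le-\frac32$, define $\mathcal M(t)y=\ell^{-1}(\mathcal S\phi)[t]\in Y$. Put $K_L=\{|t|\le3/L,\ r\le3/L\}$.

\begin{lem}\label{unif}
There is a free wave $\Phi$, depending linearly on $y$, such that $\phi=\Lambda\Phi$ on $K\cap K_L$ and
$$\sup_{|t|\le1/4}\|\Phi[t]\|_X\le c(\log L)^2\|y\|_Y.$$
\end{lem}

\begin{proof}
By density we may assume that $y$ is smooth. Extend it to $\R^3$ by a fixed bounded extension operator.

The set $L^{-1}\supp Z$ lies at later times than $\supp S$. Its points are separated from those of $K_L$ by at least $\frac12N^{-2}$ in time and at most $5/L$ in space. By Duhamel's formula and Huygens' principle, deleting this part of $V$ does not change $\phi$ on $K\cap K_L$. We delete it. Then $\phi$ is defined everywhere and is a free wave outside the layer $0\le\theta\le\vt$.

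Consider the annuli
$$Q=\{|\tau(r)+r|<\tfrac15N^{-2}\},\qquad Q'=\{|\tau(r)+r|<\tfrac1{10}N^{-2}\}.$$
The term $\chi_0(z)$ vanishes for the corresponding values of $s$. Thus $Q$, $Q'$ and the restriction of $\tau$ to a neighborhood of $\overline Q$ do not depend on $L$. There we have $\nu\ge1/c$ and
$$\eta=\eta_0+\Lambda^{-1}U,\qquad \eta_0(s)=1-N^2s.$$
In particular, over $Q$ the function $H$ in \eqref{A} is bounded below by $1/c$, and each of its derivatives is bounded independently of $L$.

We use the coordinates $(\theta,x)$. In the rest of this proof, $\nabla$, $\dv$ and $\Delta$ are taken at fixed $\theta$. With $D=\nu\partial_\theta+\nabla\tau\cdot\nabla$,
\begin{equation}\label{box}
\Box\phi=\partial_\theta\big(D\phi+\dv(\phi\nabla\tau)\big)-\Delta\phi.
\end{equation}
Differentiating $\Box u^0+q(x,u^0)=0$ in time gives $\Box A+VA=0$. Hence $\psi=\phi/A$ and $\pi=D\psi$ satisfy, in the layer over $Q$,
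\begin{equation}\label{sys}
\begin{aligned}
\psi_\theta+\nu^{-1}\nabla\tau\cdot\nabla\psi&=\nu^{-1}\pi,\\
(A^2\pi)_\theta+\dv(A^2\nu^{-1}\pi\nabla\tau)&=\dv(A^2\mathbf g\nabla\psi),
\end{aligned}
\end{equation}
where $\mathbf g=I+\nu^{-1}\nabla\tau\otimes\nabla\tau$. For $\theta\le0$, $\psi$ is the free wave with data $y$ at $t=-2$. Its energy flux through $\theta=0$ is nonnegative everywhere and coercive over $Q$. Therefore
$$\|(\psi,\pi)|_{\theta=0}\|_{H^3(Q)\times H^2(Q)}\le c\|y\|_Y.$$

Let $p(\theta)=\ell+\Lambda\int_0^\theta\rho_\vt$ and $\beta=p'/p\ge0$. By \eqref{A}, for $0\le j\le6$ we have
\begin{equation}\label{coef}
A\ge p/c,\qquad |\nabla^jA|\le cp,\qquad A_\theta/A\ge-c,\qquad |\nabla^j(A_\theta/A)|\le c(1+\beta).
\end{equation}
Moreover,
$$\int_0^\vt\beta\,d\theta=\log(1+\Lambda/\ell)\le2\log L.$$
For $1\le j\le5$ define
$$e_j(\theta)^2=\int\psi^2dx+\sum_{|i|\le j-1}\int\big(\nu^{-1}|\partial_x^i\pi|^2+\mathbf g\nabla\partial_x^i\psi\cdot\nabla\partial_x^i\psi\big)dx,$$
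and put $e_0=0$. The integrals are over annuli which start from $Q$ and shrink at a speed $c$ exceeding the propagation speeds of \eqref{sys}. For small $\vt$ they contain $Q'$.

Divide the second equation of \eqref{sys} by $A^2$, apply $\partial_x^i$, and perform the usual energy estimate. The only coefficient which is not bounded by $c$ occurs in the friction term $2(A_\theta/A)\pi$. By \eqref{coef}, its top order contribution has the dissipative sign, up to an error $ce_j^2$. Its commutator with $\partial_x^i$ has $L^2$ norm at most $c(1+\beta)e_{j-1}$. We obtain
$$(e_j^2)'\le ce_j^2+c\beta e_{j-1}e_j.$$
By induction on $j$,
\begin{equation}\label{ej}
\sup_{0\le\theta\le\vt}e_j(\theta)\le c(\log L)^{j-1}e_j(0).
\end{equation}

It remains to propagate $\phi$ from $\theta=\vt$. By \eqref{box},
$$\Box(\mathbf 1_{\theta>\vt}\phi)=\Lambda p_1\delta'(\theta-\vt)+\Lambda p_0\delta(\theta-\vt),$$
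where $\Lambda p_1$ and $\Lambda p_0$ are the traces of $\nu\phi$ and $D\phi+\dv(\phi\nabla\tau)$. Over $Q'$ these are
\begin{equation}\label{p}
\Lambda p_1=\nu A\psi,\qquad \Lambda p_0=\big(DA+\dv(A\nabla\tau)\big)\psi+A(\pi+\nabla\tau\cdot\nabla\psi).
\end{equation}
Use \eqref{A}, and integrate the equation $\Box A=\partial_\theta S$ across the layer by means of \eqref{box}. At $\theta=\vt$ this gives, in $C^3(Q')$,
\begin{equation}\label{Aout}
A=\ell+\Lambda\sigma/\nu+O(\vt),\qquad DA+\dv(A\nabla\tau)=\ell\Delta\tau+O(\vt).
\end{equation}
By \eqref{ej}--\eqref{Aout}, the norm of $(p_1,p_0)$ in $H^3(Q')\times H^2(Q')$ is at most $c(\log L)^2\|y\|_Y$.

Fix a radial $\chi\in C_c^\infty(Q')$, independent of $L$, with $\chi=1$ near $r=1$. The backward light cones with vertex in $K_L$ meet $\theta=\vt$ only where $|\tau(r)+r|\le6/L+\vt$, and there $\chi=1$. By Huygens' principle, $\phi=\Lambda\Phi$ on $K_L$, where
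\begin{equation}\label{Phi}
\Phi=E*\big(\chi p_1\delta'(\theta-\vt)+\chi p_0\delta(\theta-\vt)\big).
\end{equation}
For $\theta>\vt$, this is the free wave with Cauchy data $\Phi=\chi p_1/\nu$ and $D\Phi=\chi p_0-\dv(\chi p_1\nabla\tau/\nu)$. These data are supported on a time translate of a fixed spacelike piece of surface. The energy identity gives
\begin{equation}\label{prop}
\sup_{|t|\le1/4}\|\Phi[t]\|_X\le c\|(p_1,p_0)\|_{H^3(Q')\times H^2(Q')},
\end{equation}
and the lemma follows.
\end{proof}

Rescaling will suppress the Taylor terms of $\Phi$ of order two and higher. The first order terms are not suppressed, and must be computed. For $y=(y_0,y_1)\in Y$ put
$$Jy=\big(y_1(0),\nabla y_0(0)\big)\in\R^4,\qquad \Pi y=\big(y_0-y_0(0)-x\cdot\nabla y_0(0),\ y_1-y_1(0)\big).$$
Both maps are bounded, by the Sobolev embedding.

\begin{lem}\label{affine}
If $y=(b\cdot x,b_0)$ with $b\in\R^3$ and $b_0\in\R$, then $|J\mathcal M(t)y|\le\frac78|Jy|$.
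\end{lem}

\begin{proof}
We may assume $|Jy|=1$. In the part of $K$ below the layer, $\psi=b_0(t+2)+b\cdot x$. Its trace on $\theta=0$ over $Q$ is $\psi_0=b_0(\tau+2)+b\cdot x$.

By \eqref{ej} with $j=5$ and \eqref{sys}, both $\psi_\theta$ and $(A^2\pi)_\theta$ are bounded in $H^3(Q')$ independently of $\vt$. Thus, at $\theta=\vt$,
$$\psi=\psi_0+O(\vt),\qquad \pi=\ell^2A^{-2}\pi|_{\theta=0}+O(\vt).$$
Put $\sigma_0=\eta_0(s)/(R(s)R'(s))$ at $r=R(s)$. By \eqref{p} and \eqref{Aout}, the pair $(p_1,p_0)$ differs from $(\sigma_0\psi_0,\ \nu^{-1}\sigma_0\nabla\tau\cdot\nabla\psi_0)$ by at most $c/\Lambda$ in $H^3(Q')\times H^2(Q')$. Define
$$\Phi_0=E*\big(\chi\sigma_0\psi_0\,\delta'(\theta)+\chi\nu^{-1}\sigma_0\nabla\tau\cdot\nabla\psi_0\,\delta(\theta)\big).$$
This function is independent of $L$ and smooth near the origin. Since $J\mathcal M(t)y=-N^{-2}\nabla_{t,x}\Phi(t/L,0)$, it follows from \eqref{prop} that
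\begin{equation}\label{lim}
J\mathcal M(t)y\to-N^{-2}\nabla_{t,x}\Phi_0(0,0)\quad\mbox{as }L\to\infty,
\end{equation}
uniformly in $t$ and $y$. By rotational symmetry, the limit has the form $(m_0b_0,m_1b)$.

To find $m_0$ and $m_1$, we use
$$E*(p\,\delta(\theta))(t,x)=\int\frac{p(x')\,\delta(t-\tau(|x'|)-|x-x'|)}{4\pi|x-x'|}dx'.$$
The substitution $|x'|=R(s)$ gives, for a smooth function $e(s)$ and $t$ near $0$,
\begin{equation}\label{kir}
\begin{aligned}
E*\Big(\frac{e}{RR'}\delta(\theta)\Big)(t,0)&=e(t),\\
\partial_{x_1}E*\Big(\frac e{RR'}\frac{x_1}r\delta(\theta)\Big)(t,0)&=\frac13\Big(e'+\frac eR\Big)(t).
\end{aligned}
\end{equation}
Replacing $\delta$ by $\delta'$ differentiates these expressions in $t$.

Let $\kappa=(R'-1)/(2R'-1)$, so that $\nu^{-1}\tau'\partial_r=-\kappa\partial_s$. If $\psi_0$ equals $d(s)$ or $d(s)x_1/r$, the two terms of $\Phi_0$ correspond to $e=\eta_0d$ and $e=-\kappa\eta_0d'$. The coefficient $b_0$ gives $d=s-R+2$, and the coefficient $b_1$ gives $d=R$. Recall that $\eta_0(0)=1$, $\eta_0'=-N^2$ and $R(0)=1$. Then \eqref{kir} yields, at $s=0$,
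\begin{align*}
m_0&=(2-\kappa)(1-R')-N^{-2}\big((1-\kappa)(1-R')\big)',\\
3m_1&=(2-\kappa)R'+1-N^{-2}\big((1-\kappa)R'\big)'+N^{-2}\kappa R'.
\end{align*}
By \eqref{R}, $R'(0)=N$ and $R''(0)=N^2(3N-\frac52)$. Hence
\begin{gather*}
(2-\kappa)(1-R')=-\tfrac32N+\tfrac54+O(N^{-1}),\qquad (2-\kappa)R'=\tfrac32N+\tfrac14+O(N^{-1}),\\
\big((1-\kappa)(1-R')\big)'=-\big(\tfrac12+O(N^{-2})\big)R'',\qquad \big((1-\kappa)R'\big)'=\big(\tfrac12+O(N^{-2})\big)R''.
\end{gather*}
We conclude that
$$m_0=O(N^{-1}),\qquad m_1=\tfrac56+O(N^{-1}).$$
We fix $N$ so large that $|m_0|,|m_1|\le\frac67$. The lemma then follows from \eqref{lim} for large $L$.
\end{proof}

On $Y$ we introduce the seminorm
$$|y|_*=|Jy|+L^{1/4}\|\Pi y\|_Y.$$
It vanishes only on the pairs $(\mbox{const},0)$, which correspond to time translations of $U$. If $y_0(0)=0$, then $\|y\|_Y\le c|y|_*$.

\begin{lem}\label{contr}
If $y_0(0)=0$, then $|\mathcal M(t)y|_*\le\frac89|y|_*$ for all $t\in[-\frac52,-\frac32]$.
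\end{lem}

\begin{proof}
The pair $\tilde y=\mathcal M(t)y$ consists of the Cauchy data of $-\ell^{-1}\Phi(t/L,x/L)$. Estimate the third derivatives of $\Phi$ in $L^2$, and the second derivatives in $L^6$. By Poincar\'e's inequality and Lemma \ref{unif},
$$\|\Pi\tilde y\|_Y\le c\big(\|\nabla^2\tilde y_0\|_{H^1}+\|\nabla\tilde y_1\|_{H^1}\big)\le\frac{c}{\ell L^{3/2}}\|\Phi[t/L]\|_X\le\frac{c(\log L)^2}{L^{1/2}}|y|_*.$$
Next apply Lemma \ref{affine} to $y-\Pi y$, and Lemma \ref{unif} to $\Pi y$. For large $L$,
$$|J\tilde y|\le\tfrac78|Jy|+c(\log L)^2\|\Pi y\|_Y\le\tfrac78|y|_*.$$
Thus $|\tilde y|_*\le(\frac78+cL^{-1/4}(\log L)^2)|y|_*$, which proves the lemma.
\end{proof}

\section{Blow-up and Random Attractors}

The parameters $N$, $L$ and $\vt$ are now fixed, and constants may depend on them. For $\delta_0,\delta_1>0$ define
\begin{align*}
\mathcal N_0&=\{U[-2]+y:\ y_0(0)=0,\ |y|_*\le\delta_0\},\\
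\mathcal N_1&=\{U[-2]+y:\ \|y\|_Y<\delta_1\}.
\end{align*}

\begin{lem}\label{step}
There are $\delta_0,\delta_1,\mu_*>0$ with the following property. Let $u$ solve \eqref{peq} on $K$, with $G=f^*$ and $\mu\le\mu_*$. If $u[-2]\in\mathcal N_0\cup\mathcal N_1$, then $(\mathcal Su)[t']\in\mathcal N_0$ for some $t'\in[-\frac52,-\frac32]$.
\end{lem}

\begin{proof}
Let $y=u[-2]-U[-2]$. By Lemmas \ref{pert} and \ref{ref},
$$(\mathcal Su)[t]=U[t]+\mathcal M(t)y+O(\|y\|_Y^2+\mu)\quad\mbox{in }Y,$$
uniformly for $t\in[-\frac52,-\frac32]$. If $\delta_0,\delta_1,\mu_*$ are small, then $|\mathcal Su(t,0)-U(t)|<\ell/2$. By the intermediate value theorem, $\mathcal Su(t',0)=U(-2)$ for some $t'$ in this interval. Then $\tilde y=(\mathcal Su)[t']-U[-2]$ satisfies $\tilde y_0(0)=0$. Since $|U[t']-U[-2]|_*=0$,
$$|\tilde y|_*\le|\mathcal M(t')y|_*+C(\|y\|_Y^2+\mu).$$
For data in $\mathcal N_0$, Lemma \ref{contr} bounds this by $\frac89\delta_0+C\delta_0^2+C\mu_*$. For data in $\mathcal N_1$, it is at most $C\delta_1+C\mu_*$. Choose $\delta_0$ first, and then $\delta_1$ and $\mu_*$, so that both bounds are at most $\delta_0$.
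\end{proof}

In the next two lemmas, $u$ is the maximal solution of \eqref{eq}--\eqref{ic} with
\begin{equation}\label{f}
f(x,u)=\eps|u|^{\gamma-1}u+f^*(x,u),\qquad \eps=\mu_*/2.
\end{equation}
Given $n\ge1$ and a time $t_n$, put
$$u^{(n)}(t,x)=(-\Lambda)^{-n}u\big(t_n+L^{-n}(t+2),L^{-n}x\big).$$
This scaling preserves the pure power and turns $q_j$ into $q_{j-n}$. The terms with $j<n$ are supported in $r\ge0.9L$. Hence, for $r\le4$, the function $u^{(n)}$ solves \eqref{peq} with $G=f^*$ and
\begin{equation}\label{scaled}
\begin{gathered}
\tilde\alpha=L^{-n}\alpha,\qquad \tilde\lambda=L^{-2n}\lambda,\qquad \tilde g=(-\Lambda L^2)^{-n}g(L^{-n}x),\\
\xi=(-\Lambda L)^{-n}h(L^{-n}x)\big(\omega(t_n+L^{-n}(t+2))-\mbox{const}\big).
\end{gathered}
\end{equation}
By the Sobolev embedding, $g(L^{-n}\cdot)$ is bounded in $H^2(B_4)$, and $h(L^{-n}\cdot)\to h(0)$ in $H^3(B_4)$.

\begin{lem}\label{cascade}
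For every $M>0$ there is $n_0=n_0(M,\alpha,\lambda,g,h)$ with the following property. Suppose that $n\ge n_0$, $0\le t_n<T$, $u^{(n)}[-2]\in\mathcal N_1$, and $|\omega-\omega(t_n)|\le M$ on $[t_n,t_n+3L^{-n}]$. Then $T\le t_n+3L^{-n}$.
\end{lem}

\begin{proof}
Assume $T>t_n+3L^{-n}$. By \eqref{scaled}, if $n_0$ is large, then $\mu\le\mu_*$ at every level $j\ge n$, as long as the original time stays in $[t_n,t_n+3L^{-n}]$.

Suppose $u^{(j)}[-2]\in\mathcal N_0\cup\mathcal N_1$. Let $t'$ be given by Lemma \ref{step}, and put $t_{j+1}=t_j+L^{-j}(2+t'/L)$. Then $u^{(j+1)}[-2]=(\mathcal Su^{(j)})[t']\in\mathcal N_0$. This step uses only the times in $[t_j,t_j+2L^{-j}]$. Since $\sum_{j\ge n}2L^{-j}<3L^{-n}$, the induction continues for all $j$. It gives
$$u(t_j,0)=(-\Lambda)^jU(-2),\qquad j>n.$$
This contradicts the boundedness of $u$ on $[0,t_n+3L^{-n}]\times\R^3$.
\end{proof}

We next show that the noise can start this process from arbitrary data.

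\begin{lem}\label{trigger}
Assume $h(0)\ne0$. For all $M,t_*>0$ there is an event $\mathcal E$, depending only on $\omega|_{[0,t_*]}$, such that $P(\mathcal E)>0$ and $T\le t_*$ whenever $\omega\in\mathcal E$ and $\|(u_0,u_1)\|_X\le M$.
\end{lem}

\begin{proof}
Let $0<\iota<1$. Choose a smooth function $\zeta:[-3,-2]\to[0,2]$ which vanishes near $-3$ and equals $U$ for $t\ge-3+\iota$. By \eqref{suppq}, the function $f^*(x,\zeta(t))=q(x,\zeta(t))$ vanishes for $t\ge-3+\iota$. Its norm in $L^1_tH^2_x$ is therefore at most $C\iota$.

Put $I(t)=\int_{-3}^t(\zeta''+\eps\zeta^\gamma)$. Define a continuous path by
$$\omega_n(t)=(-\Lambda L)^nh(0)^{-1}I(L^nt-3),\qquad 0\le t\le L^{-n},$$
and let it be constant afterwards. The event
$$\mathcal E=\Big\{\sup_{[0,4L^{-n}]}|\omega-\omega_n|<1\Big\}$$
has positive probability, since the Wiener measure has full support.

Let $\omega\in\mathcal E$ and $\|(u_0,u_1)\|_X\le M$. Take $t_n=L^{-n}$, so that $t=-3$ corresponds to the initial time. We may assume $T>t_n$. In \eqref{scaled}, take the constant in $\xi$ to be zero. For fixed $\iota$, as $n\to\infty$,
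$$u^{(n)}[-3]\to0\ \mbox{ in }H^3(B_4)\times H^2(B_4),\qquad \xi-I\to0\ \mbox{ in }C([-3,-2],H^3(B_4)),$$
uniformly in $\omega$ and the data. The terms $\tilde\alpha$, $\tilde\lambda$ and $\tilde g$ also tend to zero.

The function $\zeta$ satisfies $\Box\zeta+f(x,\zeta)=I'+q(x,\zeta)$. Apply the energy inequality to $u^{(n)}-\zeta$ on $\{-3\le t\le-2,\ r\le1-t\}$, as in Lemma \ref{pert}. Since $0\le\zeta\le2$, the Lipschitz constant of $f$ on the unit ball of $H^3$ about $\zeta(t)$ does not depend on $\iota$. For small $\iota$ we obtain
$$\|u^{(n)}[-2]-U[-2]\|_Y\le C\iota+o(1)\quad\mbox{as }n\to\infty,$$
with $C$ independent of $\iota$.

Fix $\iota$ with $C\iota<\delta_1/2$. Then take $n$ so large that $u^{(n)}[-2]\in\mathcal N_1$, $4L^{-n}\le t_*$ and $n\ge n_0(2,\alpha,\lambda,g,h)$. On $\mathcal E$ we have $|\omega-\omega(t_n)|\le2$ on $[t_n,4L^{-n}]$. Lemma \ref{cascade} gives $T\le4L^{-n}$.
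\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\gamma>5$. There is $a\in C^\infty(\R^3\times\R)$, radial in $x$ and equal to $1$ for $|x|\ge2$, with
$$1\le a\le C,\qquad |ua_u|+|x||\nabla_xa|\le C,$$
such that $f(x,u)=a(x,u)|u|^{\gamma-1}u$ satisfies \eqref{cond}, and the following statements hold for all $\alpha,\lambda\ge0$, $g\in H^2(\R^3)$ and $h\in H^3(\R^3)$.

(i) For all $M,t_*>0$ there is a nonempty open set $\mathcal O\subset X$ such that $T\le t_*$ for all data in $\mathcal O$ and all paths with $\sup_{[0,1]}|\omega|\le M$. The set $\mathcal O$ contains smooth compactly supported data of arbitrarily small energy. In particular, for no $\omega$ and no $t>0$ is the solution operator defined on all of $X$.

(ii) If $h(0)\ne0$, then for all $M,t_*>0$,
$$\inf_{\|(u_0,u_1)\|_X\le M}P(T\le t_*)>0.$$

(iii) If $h(0)\ne0$, then for every $(u_0,u_1)\in X$, almost surely,
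$$\|u[t]\|_X\to\infty\quad\mbox{as }t\to T\le\infty.$$
There is no invariant probability measure on $X$. There is no nonempty closed random subset of $X$, measurable with respect to the past of $w$, whose points almost surely generate global solutions. In particular, there is no random attractor in $X$.
\end{thm}

\begin{proof}
Multiplying $u$, $g$ and $h$ by $\eps^{1/(\gamma-1)}$ changes the coefficient $\eps$ in \eqref{f} to $1$. By \eqref{suppq} and \eqref{fb}, the resulting nonlinearity has the stated form, and the bounds on $a$ imply \eqref{cond}. It therefore suffices to prove (i)--(iii) for \eqref{f}.

(i) Take $t_n=0$. Let $\mathcal O$ be the set of data for which $u^{(n)}[-2]\in\mathcal N_1$ for some $n\ge n_0$ with $3L^{-n}\le\min\{t_*,1\}$. This set is open, and Lemma \ref{cascade} gives $T\le t_*$ on it. Let $\chi\in C_c^\infty(\R^3)$ equal $1$ on $B_3$. For all large $n$, the set $\mathcal O$ contains the data
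$$(-\Lambda)^n\chi(L^nx)\big(U(-2),-\ell L^n\big).$$
Their energy is $O((\Lambda^2/L)^n)$, which tends to zero.

(ii) This follows from Lemma \ref{trigger}.

(iii) Fix $M$, and let $\mathcal E$ be the event of Lemma \ref{trigger} for $t_*=1$. Put $T_0=-1$ and
$$T_{j+1}=\inf\{t\in[T_j+1,T):\ \|u[t]\|_X\le M\},$$
with $\inf\emptyset=\infty$. If $j\ge1$, $T_j<\infty$ and the path restarted at $T_j$ belongs to $\mathcal E$, then $T\le T_j+1$, and hence $T_{j+1}=\infty$. By the strong Markov property of $w$,
$$P(T_j<\infty)\le(1-P(\mathcal E))^{j-1}.$$
Thus, almost surely on $\{T=\infty\}$, the norm of the solution eventually stays above $M$. Letting $M$ run through the integers proves the divergence on this event. On $\{T<\infty\}$ it follows from the local theory.

If $\mathfrak m$ were an invariant probability measure, the solution with initial law $\mathfrak m$ would satisfy, for every $M$,
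$$\mathfrak m(\|\cdot\|_X\le M)=P\big(T>t,\ \|u[t]\|_X\le M\big)\to0\quad\mbox{as }t\to\infty.$$
This is impossible.

Finally, a random set as in the statement has a selection which is measurable with respect to the past, and hence independent of $\omega|_{[0,\infty)}$. By (ii), the solution starting from this selection blows up with positive probability, which is a contradiction. A random attractor, being a pullback limit, depends only on the past of $w$ and would be such a set.
\end{proof}

\end{document}
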